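\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\bdvd}{\textsc{BDVD}}
\newcommand{\BDVD}{\textsc{Bounded Density Vertex Deletion}}
\newcommand{\pack}{\textsc{Two-Choice Packing}}
\DeclareMathOperator{\load}{load}
\newcommand{\problemDef}[3]{%
\begin{center}
\begin{tabularx}{\linewidth}{@{}lX@{}}
\multicolumn{2}{@{}l}{#1}\\
\textbf{Input:} & #2\\
\textbf{Question:} & #3
\end{tabularx}
\end{center}}

\title{On the Hardness of Bounded-Density Vertex Deletion:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \BDVD{} (\bdvd), one has to remove at most~$k$ vertices from a graph so that no remaining subgraph has more than~$\tau_\rho$ edges per vertex.
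Raupach, Breitkopf, Herrmann, and Nichterlein [MFCS 2026] proved that \bdvd{} is W[1]-hard for treewidth.
More strongly, they proved hardness for treedepth + feedback vertex number and for treedepth + distance to cograph + distance to interval graph.
These two results rest on two separate chains of earlier reductions.
We derive both from \textsc{Clique} by one short construction, in which only a small gadget depends on the parameter.
The W[1]-hardness of \textsc{Clique} is the only result that we import.
\end{abstract}

\section{Introduction}

A densest subgraph of a graph can be found in polynomial time~\cite{PQ82}, but it is much harder to destroy all dense subgraphs with few vertex deletions.
Bazgan et al.~\cite{BNV25} introduced this task as \BDVD{} (\bdvd) and asked whether it is fixed-parameter tractable for treewidth.
The main result of Raupach et al.~\cite{RBHN26} is a negative answer in two strong forms.
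They show W[1]-hardness for treedepth + distance to cograph + distance to interval graph (their Theorem~3.1) and for treedepth + feedback vertex number (their Theorem~3.2).

Much of the work behind these theorems is done in other papers.
The first theorem starts from \textsc{Restricted Unary Bin Packing}, in which every item has only two admissible bins.
Hanaka et al.~\cite{HLVY24} obtained the hardness of this problem by inspecting and modifying a proof of Jansen et al.~\cite{JKMS13}, which uses ten-dimensional vector packing and non-averaging sets.
The second theorem reuses a reduction of Hanaka et al.~\cite{HLVY24} from \textsc{Bounded Degree Vertex Deletion} to \textsc{Component Order Connectivity}, including its correctness proof.
That reduction in turn needs a theorem of Ganian et al.~\cite{GKO21}, proved with Sidon sets and several multidimensional subset sum problems.

Later work builds on the same two foundations.
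Micl\u{a}u\c{s} et al.~\cite{MPP26} show that \bdvd{} is W[1]-hard for treedepth + solution size and for distance to cluster, both times starting from the subset sum problems of Ganian et al.
Bodlaender et al.~\cite{BHO26} develop packing with two admissible bins as a general source of reductions.
For its hardness with respect to the number of bins, they refer to~\cite{HLVY24,JKMS13}.

\paragraph*{Our results.}
We prove both hardness theorems of Raupach et al.\ from scratch (Theorem~\ref{thm:main}); Table~\ref{tab:chains} compares the routes.
There are two simplifications.
First, \textsc{Clique} reduces directly to packing with two admissible bins, and correctness amounts to comparing two numbers written in base~$n$ (Section~\ref{sec:bins}).
No vectors and no special sets of integers are needed.
Second, a caterpillar with four spine vertices can simulate the choice between two bins (Section~\ref{sec:graph}).
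The result for the feedback vertex number therefore follows from the same packing problem, and the whole chain through \textsc{Bounded Degree Vertex Deletion} drops out.
As a by-product, this result also holds when the distance to interval graph is added to the parameter.
A reader who takes the hardness of \textsc{Restricted Unary Bin Packing} as given, as in~\cite{RBHN26}, can skip the proof in Section~\ref{sec:bins} and still obtains both theorems.

\begin{table}[t]
\centering\small
\begin{tabularx}{\linewidth}{@{}lX@{}}
\toprule
Result & Chain of reductions\\
\midrule
\cite[Thm.~3.1]{RBHN26} &
\textsc{Subgraph Isomorphism} $\to$ ten-dimensional vector packing~\cite{JKMS13} $\to$ \textsc{Restricted Unary Bin Packing}~\cite{HLVY24,JKMS13} $\to$ \bdvd\\[3pt]
\cite[Thm.~3.2]{RBHN26} &
\textsc{Multicolored Clique} $\to$ multidimensional subset sum $\to$ its relaxed variant $\to$ \textsc{Bounded Degree Vertex Deletion}~\cite{GKO21} $\to$ \textsc{Component Order Connectivity}~\cite{HLVY24}, read as \bdvd\\[3pt]
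Both, here & \textsc{Clique} $\to$ \pack{} $\to$ \bdvd\\
\bottomrule
\end{tabularx}
\caption{The earlier proofs and the present one. Every step in the last row is proved below.}
\label{tab:chains}
\end{table}

Several ingredients are borrowed.
From the first proof of Raupach et al.~\cite{RBHN26} we take the use of a target density below~$1$ to turn components into bins, the tight deletion budget, and their choice gadget, which we call a book.
Spreading a clique over a grid of pairs is the standard reduction to Marx's \textsc{Grid Tiling} problem, see~\cite[Chapter~14]{CFK15}.
Numerical encodings of such grids were used by Marx and Pilipczuk~\cite{MP14} and by Marx et al.~\cite{MMNT22}, and weights that store two vertices at different scales occur in Szeider's hardness proof for weighted orientations~\cite{Sze11}.
The closest relative of our caterpillar construction that we know is due to Greilhuber and Sharma~\cite{GS26}.
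They reduce from multidimensional relaxed subset sum to show that \textsc{Component Order Connectivity} is W[1]-hard for the distance to a caterpillar forest.

\paragraph*{Graph theory \& problem definition.}
Graphs are finite and simple, and $[\ell]=\{1,\dots,\ell\}$.
A nonempty graph~$F$ has \emph{density} $|E(F)|/|V(F)|$, and the empty graph has density~$0$.
We write $\rho^*(G)$ for the largest density of a subgraph of~$G$.

\problemDef{\BDVD}
{A graph $G$, a budget $k\in\mathbb{N}$, and a rational target density $\tau_\rho\ge 0$.}
{Does some set $S$ of at most $k$ vertices satisfy $\rho^*(G-S)\le\tau_\rho$?}

For an integer $q\ge1$, call a graph \emph{$q$-light} if each of its components is a tree with at most~$q$ vertices.
Subgraphs of $q$-light graphs are $q$-light.
Densities enter our proof only through the following known fact.

\begin{observation}\label{obs:light}
A graph $F$ satisfies $\rho^*(F)\le 1-1/q$ if and only if it is $q$-light.
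\end{observation}
\begin{proof}
A cycle has density~$1$ and a tree on $t$ vertices has density $1-1/t$, so the bound forces $F$ to be $q$-light.
Conversely, a $t$-vertex subgraph of a $q$-light graph is a forest with at least $t/q$ components, and thus has at most $t-t/q$ edges.
\end{proof}

The \emph{distance} of $G$ to a graph class is the least number of vertices whose deletion puts $G$ into the class.
The distance to forests is the \emph{feedback vertex number}.
\emph{Cographs} are the graphs without an induced four-vertex path~$P_4$, and \emph{interval graphs} are the intersection graphs of closed real intervals.
All three classes are closed under disjoint union.
The \emph{treedepth} of $G$ is the least number of levels of a rooted forest on $V(G)$ in which every edge of $G$ joins a vertex to one of its ancestors.
It is an upper bound on the treewidth.

\paragraph*{Parameterized complexity.}
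We follow the terminology of Cygan et al.~\cite{CFK15}.
\textsc{Clique} asks whether a graph~$H$ has $\ell$ pairwise adjacent vertices, and it is W[1]-hard with respect to~$\ell$~\cite{DF95}.
W[1]-hardness is transferred by every polynomial-time reduction in which the new parameter is bounded by a computable function of the old one.

\section{Hardness Results}

We first encode a clique as a packing of items into few bins, and then encode the packing as a set of deleted vertices.

\subsection{Number of Bins}\label{sec:bins}

The intermediate problem is \textsc{Restricted Unary Bin Packing} with an individual capacity for each bin.

\problemDef{\pack}
{A set $U$ of bins with integer capacities $c(u)\ge0$, and a set $I$ of items. Each item $e$ has an integer size $s_e\ge1$ and two distinct admissible bins. All numbers are unary.}
{Can each item be assigned to one of its admissible bins so that every bin $u$ receives a total size $\load(u)\le c(u)$?}

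We call such an assignment a \emph{packing}.

\begin{lemma}\label{lem:packing}
\pack{} is W[1]-hard with respect to the number of bins.
\end{lemma}

\begin{proof}
Let $(H,\ell)$ be an instance of \textsc{Clique} with $V(H)=\{0,\dots,n-1\}$.
We may assume that $2\le\ell\le n$ and that $H$ has an edge.
For each \emph{cell} $(i,j)\in[\ell]^2$ define the nonempty set
\[
T_{i,j}=
\begin{cases}
\{(a,a)\mid a\in V(H)\} & \text{if } i=j,\\
\{(a,b)\mid \{a,b\}\in E(H)\} & \text{if } i\ne j.
\end{cases}
\]
The cell gets two bins $A_{i,j}$ and $B_{i,j}$ and the following items, where indices are read modulo~$\ell$ (see Figure~\ref{fig:cell}).
\begin{enumerate}
\item For each $(a,b)\in T_{i,j}$, a \emph{pair item} of size $n^2+an+b$ with admissible bins $B_{i,j}$ and $A_{i,j}$.
\item $n-1$ \emph{row items} of size $n$ with admissible bins $B_{i,j}$ and $A_{i,j+1}$.
\item $n-1$ \emph{column items} of size $1$ with admissible bins $B_{i,j}$ and $A_{i+1,j}$.
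\end{enumerate}
Let $\sigma_{i,j}$ be the total size of the pair items of the cell, and set
\[
c(A_{i,j})=2n^2-1 \qquad\text{and}\qquad c(B_{i,j})=\sigma_{i,j}-n^2 .
\]
There are $2\ell^2$ bins.
All numbers lie between $0$ and $2n^4$, so the construction takes polynomial time.

\begin{figure}[t]
\centering
\begin{tikzpicture}[bin/.style={draw,rounded corners,inner sep=4pt},font=\small]
\node[bin,thick] (A) at (0,0) {$A_{i,j}$};
\node[bin,thick] (B) at (4,0) {$B_{i,j}$};
\node[bin] (L) at (-3,0) {$B_{i,j-1}$};
\node[bin] (T) at (0,1.4) {$B_{i-1,j}$};
\node[bin] (R) at (7,0) {$A_{i,j+1}$};
\node[bin] (D) at (4,-1.4) {$A_{i+1,j}$};
\draw[very thick] (A) -- node[above] {$n^2+an+b$} (B);
\draw (L) -- node[above] {$n$} (A);
\draw (B) -- node[above] {$n$} (R);
\draw (T) -- node[left] {$1$} (A);
\draw (B) -- node[right] {$1$} (D);
\end{tikzpicture}
\caption{The bins of cell $(i,j)$ and their neighbors. Each line stands for the items that two bins share and is labeled with their sizes.}
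\label{fig:cell}
\end{figure}

Consider any assignment of the items to admissible bins.
Let $z_{i,j}$ be the total size of the pair items in $A_{i,j}$.
Let $a_{i,j},b_{i,j}\in\{0,\dots,n-1\}$ be the numbers of row items and of column items in $B_{i,j}$, respectively.
Then
\begin{align*}
\load(A_{i,j}) &= z_{i,j}+(n-1-a_{i,j-1})\,n+(n-1-b_{i-1,j}),\\
\load(B_{i,j}) &= \sigma_{i,j}-z_{i,j}+a_{i,j}\,n+b_{i,j}.
\end{align*}
The items of cell $(i,j)$ have total size $\sigma_{i,j}+n^2-1=c(A_{i,j})+c(B_{i,j})$.
So the sum of all sizes equals the sum of all capacities, and the assignment is a packing if and only if every bin is exactly full.
By the two formulas above, this means that
\begin{equation}\label{eq:full}
n^2+a_{i,j-1}\,n+b_{i-1,j}\;=\;z_{i,j}\;=\;n^2+a_{i,j}\,n+b_{i,j}
\qquad\text{for all } i,j\in[\ell].
\end{equation}
It remains to show that $H$ has a clique of size $\ell$ if and only if some assignment satisfies~\eqref{eq:full}.

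\medskip
``$\Rightarrow$'':
Let $v_1,\dots,v_\ell$ form a clique, so that $(v_i,v_j)\in T_{i,j}$ for all $i,j$.
In cell $(i,j)$, put the pair item of $(v_i,v_j)$ into $A_{i,j}$ and all other pair items into $B_{i,j}$.
Distribute the row and column items so that $a_{i,j}=v_i$ and $b_{i,j}=v_j$.
Then \eqref{eq:full} holds.

\medskip
``$\Leftarrow$'':
Comparing base-$n$ digits in \eqref{eq:full} gives $a_{i,j-1}=a_{i,j}$ and $b_{i-1,j}=b_{i,j}$.
Hence we may write $a_{i,j}=a_i$ and $b_{i,j}=b_j$.
Every pair item has size at least $n^2$, and $n^2\le z_{i,j}<2n^2$, so $A_{i,j}$ holds exactly one pair item.
Its size is $n^2+a_in+b_j$, and therefore $(a_i,b_j)\in T_{i,j}$.
For $i=j$ this says $a_i=b_i$, and for $i\ne j$ it then says $\{a_i,a_j\}\in E(H)$.
Thus $a_1,\dots,a_\ell$ form a clique of size~$\ell$.
\end{proof}

\subsection{Treedepth and Distances to Graph Classes}\label{sec:graph}

Let $3\le s\le q$.
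We represent an item of size $s$ by one of two gadgets, shown in Figure~\ref{fig:gadgets}.
Each has two \emph{ports} $x,x'$ and a \emph{cost}~$\gamma$.
\begin{itemize}
\item The \emph{book} consists of an edge $xx'$ and $s-1$ further vertices, each adjacent to exactly $x$ and~$x'$. Its cost is $\gamma=1$.
\item The \emph{caterpillar} consists of a path $(x,y,y',x')$, its \emph{spine}, with $s-1$ leaves attached to each of $x,x'$ and $q-1$ leaves attached to each of $y,y'$. Its cost is $\gamma=2$.
\end{itemize}

\begin{figure}[t]
\centering
\begin{tikzpicture}[font=\small,
  dot/.style={draw,circle,inner sep=2.5pt},
  leaf/.style={draw,circle,inner sep=1.4pt},
  bin/.style={draw,rectangle,inner sep=3.5pt}]
\begin{scope}
\node[bin,label=above:{$u$}] (u) at (0,0) {};
\node[dot,label=above:{$x$}] (x) at (1,0) {};
\node[dot,fill,label=above:{$x'$}] (xp) at (2.6,0) {};
\node[bin,label=above:{$u'$}] (up) at (3.6,0) {};
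\node[leaf] (p1) at (1.8,-0.45) {};
\node[leaf] (p2) at (1.8,-0.9) {};
\draw (x)--(xp) (x)--(p1)--(xp) (x)--(p2)--(xp);
\draw[dashed] (u)--(x) (xp)--(up);
\end{scope}
\begin{scope}[xshift=5.6cm]
\node[bin,label=above:{$u$}] (u) at (0,0) {};
\node[dot,label=above:{$x$}] (x) at (1,0) {};
\node[dot,fill,label=above:{$y$}] (y) at (2.3,0) {};
\node[dot,label=above:{$y'$}] (yp) at (3.6,0) {};
\node[dot,fill,label=above:{$x'$}] (xp) at (4.9,0) {};
\node[bin,label=above:{$u'$}] (up) at (5.9,0) {};
\draw (x)--(y)--(yp)--(xp);
\draw[dashed] (u)--(x) (xp)--(up);
\foreach \ctr/\xpos in {x/0.8,x/1.2,y/1.95,y/2.3,y/2.65,
                        yp/3.25,yp/3.6,yp/3.95,xp/4.7,xp/5.1}
  {\node[leaf] (lf) at (\xpos,-0.9) {}; \draw (\ctr)--(lf);}
\end{scope}
\end{tikzpicture}
\caption{The book (left) and the caterpillar (right) for $s=3$ and $q=4$, placed between bins $u$ and~$u'$. Deleting the black vertices adds $s$ vertices to the component of $u$ and none to that of~$u'$.}
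\label{fig:gadgets}
\end{figure}

\begin{lemma}\label{lem:gadget}
Let $D$ be either gadget and let $\gamma$ be its cost.
\begin{enumerate}
\item[(a)] For each port there is a set $Z$ of $\gamma$ vertices, containing the other port, such that $D-Z$ is $q$-light and the given port lies in a component of $D-Z$ with exactly $s$ vertices.
\item[(b)] If $Z\subseteq V(D)$ and $D-Z$ is $q$-light, then $|Z|\ge\gamma$. If moreover $|Z|=\gamma$, then some port lies in a component of $D-Z$ with at least $s$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By symmetry, let the given port be $x$.
In the book, deleting $x'$ leaves a star on $s$ vertices with center~$x$.
In the caterpillar, deleting $y$ and $x'$ leaves such a star, a star on $q$ vertices with center $y'$, and isolated vertices.

(b) The book keeps a triangle if we delete nothing or a single non-port vertex, since $s-1\ge2$.
So $|Z|\ge1$, and if $|Z|=1$, then $Z$ is a port and the other port lies in a star on $s$ vertices.

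The edge $yy'$ splits the caterpillar into two halves with $s+q$ vertices each.
A half stays connected and keeps more than $q$ vertices if we delete nothing or a single leaf.
So $|Z|\ge2$, and if $|Z|=2$, then $Z$ consists of two spine vertices.
These are not the two ports, since $y$, $y'$ and their leaves form a tree on $2q$ vertices.
Hence some port survives together with its $s-1$ leaves.
\end{proof}

\begin{theorem}\label{thm:main}
\BDVD{} is W[1]-hard with respect to each of the combined parameters
\begin{enumerate}
\item[(i)] treedepth + distance to cograph + distance to interval graph, and
\item[(ii)] treedepth + feedback vertex number + distance to interval graph.
\end{enumerate}
In particular, it is W[1]-hard with respect to treewidth.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:packing}, we may reduce from \pack{} with parameter $|U|$.
Multiply all sizes and capacities by~$3$, and let $q$ be one more than the largest resulting number.
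We use books for~(i) and caterpillars for~(ii), and write $\gamma$ for the cost of the chosen gadget.
The instance $(G,k,\tau_\rho)$ is built in three steps.
\begin{enumerate}
\item For each bin $u\in U$, create a star on $q-c(u)\ge 1$ vertices and call its center~$u$.
\item For each item $e\in I$ with admissible bins $u$ and $u'$, create a gadget $D_e$ with $s=s_e$. Join its port $x$ to $u$ and its port $x'$ to~$u'$.
\item Set $k=\gamma|I|$ and $\tau_\rho=1-1/q$.
\end{enumerate}
This takes polynomial time because the numbers are unary.

To bound the parameters, note that every component of $G-U$ is a single vertex or a gadget.
Each gadget has at most four vertices that cover all its edges, so $G$ has treedepth at most $|U|+5$.
A caterpillar is a tree.
A book is a cograph, because its ports are adjacent to all other vertices and so lie on no induced $P_4$, while the rest has no edges.
Both are interval graphs: represent the ports of a book by $[0,1]$, the $i$-th spine vertex of a caterpillar by $[i,i+1]$, and all other vertices by distinct interior points of their neighbors' intervals.
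Thus each distance in (i) or (ii), including the feedback vertex number, is at most $|U|$ for the respective gadget.

By Observation~\ref{obs:light}, it remains to show that a packing exists if and only if $G-S$ is $q$-light for some set $S$ of at most $k$ vertices.

\medskip
``$\Rightarrow$'':
Given a packing, apply Lemma~\ref{lem:gadget}(a) in each $D_e$ to the port adjacent to the bin that holds~$e$.
Let $S$ be the union of the resulting sets, so $|S|=k$.
Each $D_e-S$ is $q$-light and has just one edge to the rest of $G-S$.
This edge attaches a tree on $s_e$ vertices to the bin that holds~$e$.
Hence the component of each bin $u$ is a tree on $q-c(u)+\load(u)\le q$ vertices, and $G-S$ is $q$-light.

\medskip
``$\Leftarrow$'':
Let $G-S$ be $q$-light with $|S|\le\gamma|I|$.
The gadgets are disjoint, so by Lemma~\ref{lem:gadget}(b) the set $S$ has exactly $\gamma$ vertices in each gadget and none in the stars of Step~1.
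By the same lemma, each $D_e-S$ has a port in a component with at least $s_e$ vertices.
Choose such a port and assign $e$ to the bin adjacent to it.
The component of a bin $u$ in $G-S$ then has at least $q-c(u)+\load(u)$ vertices.
Since it has at most $q$ vertices, $\load(u)\le c(u)$, and the assignment is a packing.
\end{proof}

\section{Conclusion}

The two hardness theorems of Raupach et al.~\cite{RBHN26} have a common cause.
Below density~$1$, a deletion can decide which of two components receives an item, and by equation~\eqref{eq:full} such decisions suffice to encode a clique.
The parameter only determines which gadget carries the decision.

It is natural to ask whether one gadget could serve all the parameters at once.
Every component of a forest without an induced $P_4$ is a star, so this leads to the complexity of \bdvd{} for the distance to a disjoint union of stars.
Our construction does not settle that case.

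\begin{thebibliography}{99}\small

\bibitem{BNV25}
C.~Bazgan, A.~Nichterlein, and S.~Vazquez Alferez.
Destroying densest subgraphs is hard.
\emph{Journal of Computer and System Sciences}, 151:103635, 2025.

\bibitem{BHO26}
H.~L. Bodlaender, T.~Hanaka, and Y.~Otachi.
Hardness proofs for XNLP and XALP using Generalized Unary Bin Packing.
arXiv:2612.16622, 2026.

\bibitem{CFK15}
M.~Cygan, F.~V. Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh.
\emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{DF95}
R.~G. Downey and M.~R. Fellows.
Fixed-parameter tractability and completeness II: On completeness for W[1].
\emph{Theoretical Computer Science}, 141:109--131, 1995.

\bibitem{GKO21}
R.~Ganian, F.~Klute, and S.~Ordyniak.
On structural parameterizations of the bounded-degree vertex deletion problem.
\emph{Algorithmica}, 83(1), 2021.

\bibitem{GS26}
J.~Greilhuber and R.~Sharma.
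A dividing line for structural kernelization of component order connectivity via distance to bounded pathwidth.
arXiv:2603.22240, 2026.

\bibitem{HLVY24}
T.~Hanaka, M.~Lampis, M.~Vasilakis, and K.~Yoshiwatari.
Parameterized vertex integrity revisited.
In \emph{Proceedings of MFCS 2024}. arXiv:2402.09971.

\bibitem{JKMS13}
K.~Jansen, S.~Kratsch, D.~Marx, and I.~Schlotter.
Bin packing with fixed number of bins revisited.
\emph{Journal of Computer and System Sciences}, 79(1):39--49, 2013.

\bibitem{MMNT22}
D.~Marx, P.~Misra, D.~Neuen, and P.~Tale.
A framework for parameterized subexponential algorithms for generalized cycle hitting problems on planar graphs.
In \emph{Proceedings of SODA 2022}. arXiv:2110.15098.

\bibitem{MP14}
D.~Marx and M.~Pilipczuk.
Everything you always wanted to know about the parameterized complexity of Subgraph Isomorphism (but were afraid to ask).
In \emph{Proceedings of STACS 2014}. arXiv:1307.2187.

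\bibitem{MPP26}
A.~Micl\u{a}u\c{s}, A.~Popa, and A.~Popa.
Bounded-density vertex deletion beyond vertex cover.
arXiv:2610.20395, 2026.

\bibitem{PQ82}
J.-C. Picard and M.~Queyranne.
A network flow solution to some nonlinear 0-1 programming problems, with applications to graph theory.
\emph{Networks}, 12(2):141--159, 1982.

\bibitem{RBHN26}
J.~Raupach, T.-L. Breitkopf, A.~Herrmann, and A.~Nichterlein.
On the parameterized complexity of bounded-density vertex deletion.
In \emph{Proceedings of MFCS 2026}. arXiv:2606.26012.

\bibitem{Sze11}
S.~Szeider.
Not so easy problems for tree decomposable graphs.
arXiv:1107.1177, 2011.

\end{thebibliography}

\end{document}
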